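\documentclass[10pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[subsection]
\newtheorem{Main}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Emp}[Thm]{}
\numberwithin{equation}{section}

\newcommand{\tW}{\widetilde{W}}
\newcommand{\hW}{\widehat{W}}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\gm}{\gamma}
\newcommand{\dt}{\delta}
\newcommand{\Dt}{\Delta}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
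\newcommand{\sm}{\smallsetminus}
\newcommand{\ov}{\overline}
\newcommand{\Fl}{\operatorname{Fl}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\eu}{\operatorname{eu}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\Sym}{\operatorname{Sym}}

\begin{document}

\title[Two-sided cells and $S$-cells]
{Two-sided cells and $S$-cells in affine Weyl groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a simply connected semisimple complex group. Its affine Weyl group is partitioned into two-sided Kazhdan--Lusztig cells, indexed by the nilpotent orbits of the dual Lie algebra. It is also partitioned into Lusztig's $S$-cells, which record relative positions of components of affine Springer fibers.

\smallskip

We prove that a two-sided cell agrees with an $S$-cell outside a set of density zero if and only if its nilpotent element is semiregular, in the sense of Dynkin, in its Bala--Carter Levi subgroup. In particular, we find all finite two-sided cells that are $S$-cells. We also express the density of every $S$-cell in every two-sided cell as a proportion in a finite cell.
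\end{abstract}
\maketitle

\tableofcontents

\section*{Introduction}

Let $G$ be a simply connected semisimple group over $\CC$, with Lie algebra $\g$, Weyl group $W$ and coroot lattice $\La$. Set $\tW:=W\ltimes\La$, $\cO:=\CC[[t]]$ and $K:=\CC((t))$. Let $I\subseteq G(\cO)$ be an Iwahori subgroup, $\n$ the Lie algebra of its pro-unipotent radical, and $\Fl=G(K)/I$ the affine flag variety.

\smallskip

The group $\tW$ carries two partitions. The first one consists of the {\em two-sided cells} $\bc_e$, defined through the Kazhdan--Lusztig basis. By \cite{Lu3}, they are indexed by the orbits of nilpotent elements $e$ in the Lie algebra $\check{\g}$ of the dual group $\check{G}$.

\smallskip

The second partition was introduced by Lusztig in \cite{Lu6}. For $w\in\tW$, a general element $\gm$ of $\n(w):=\n\cap\Ad(w)\n$ is regular semisimple. Its centralizer is a Cartan subalgebra of $\g(K)$, whose type is a conjugacy class $\pi(w)$ in $W$. The fibers $S_C:=\pi^{-1}(C)$ are the {\em $S$-cells}. By \cite{FKV}, the set $S_{\pi(w)}$ consists of the generic relative positions of pairs of components of the affine Springer fiber $\Fl_{\gm}$, for very general $\gm\in\n(w)$. We write $\dt(w)$ for the dimension of this fiber.

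\smallskip

The problem of comparing the two partitions goes back to \cite{Lu6}. They cannot agree in general, since their index sets differ. In \cite{FKV} they are expected to agree in type $A$, and the rectangular cells of that type are covered by \cite{BYY}. Chua \cite{Ch} used singular supports to attach to $\bc_e$ the class $\KL(e)$ of Kazhdan and Lusztig \cite{KL}, that is, the type of a general element of $e+t\check{\g}(\cO)$. Boixeda Alvarez and Hoang \cite{BH} compare components of affine Springer fibers with left cells when $e$ is regular in a Levi subalgebra, and expect a relation for other $e$. Most recently, Lusztig \cite{Lu7} analyzed fibers of dimension one, and elliptic fibers of dimension two in types $D_n$, $E_7$ and $E_8$. Here we solve the comparison problem for all cells in all types, up to sets of density zero.

\smallskip

For $X\subseteq\tW$, let $|X|_n$ be the number of elements of $X$ of length at most $n$. We call $X$ and $Y$ {\em asymptotically equal} if $|X\cap Y|_n/|X\cup Y|_n$ tends to $1$. A nilpotent element of a reductive Lie algebra is {\em semiregular} if its centralizer in the adjoint group is unipotent. Every $e\in\check{\g}$ has a conjugate that is distinguished in the dual $\check{L}$ of a standard Levi subgroup $L\subseteq G$. We mark the objects attached to the derived group of $L$ by the letter $L$.

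\begin{Main} \label{T:main}
Let $e$ be distinguished in $\check{L}$. The two-sided cell $\bc_e$ is asymptotically equal to some $S$-cell $S_C$ if and only if $e$ is semiregular in $\check{L}$. In this case $C$ is the conjugacy class of $W$ containing $\KL_L(e)\subseteq W_L$.
\end{Main}

Thus, for simple $G$, every two-sided cell is asymptotically an $S$-cell exactly when $G$ has type $A_n$, $C_2$, $C_3$, or $D_n$ with $n\leq 7$. The class $C$ need not be $\KL(e)$. For instance, if $G=\operatorname{Sp}_4$ and $e$ is subregular, then $C$ consists of reflections, while $\KL(e)=\{-1\}$.

\smallskip

We obtain Theorem \ref{T:main} by combining an exact result on finite cells with a reduction to them.

\begin{Main} \label{T:finite}
Let $e$ be distinguished in $\check{G}$, so that $\bc_e$ is finite. The following are equivalent:

\smallskip

\quad (i) $\bc_e$ is an $S$-cell;

\quad (ii) the function $\dt$ is constant on $\bc_e$;

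\quad (iii) $e$ is semiregular.

\smallskip

\noindent If they hold, then $\bc_e=S_{\KL(e)}$.
\end{Main}

\begin{Main} \label{T:density}
Let $e\in\check{\g}$ be nilpotent, let $C\subseteq W$ be a conjugacy class, and let $L$ be a standard Levi subgroup with center of dimension $d$.

\smallskip

(a) If $e$ is distinguished in $\check{L}$, then $|\bc_e|_n/n^d$ has a finite positive limit, and
\[
\lim_{n\to\infty}\frac{|\bc_e\cap S_C|_n}{|\bc_e|_n}=
\frac{|\{x\in\bc^L_e\,:\,\pi_L(x)\subseteq C\}|}{|\bc^L_e|}.
\]

(b) If $C$ contains an elliptic class $C_L$ of $W_L$, then $|S_C|_n/n^d$ has a finite positive limit, and
\[
\lim_{n\to\infty}\frac{|\bc_e\cap S_C|_n}{|S_C|_n}=
\frac{|\{x\in S^L_{C_L}\,:\,x\in\bc^L_{e'}\text{ for some }e'\in\Ad(\check{G})e\}|}{|S^L_{C_L}|}.
\]
\end{Main}

For Springer fibers of dimension at most two, the implication (iii)$\Rightarrow$(i) largely overlaps with \cite{Lu7}. We do not decide which of the infinite cells singled out by Theorem \ref{T:main} are exactly equal to $S$-cells.

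\smallskip

For Theorem \ref{T:finite}, we bound the size of an $S$-cell from below by an equivariant computation on the affine Steinberg variety. The bound equals $|\bc_e|$ when $e$ is semiregular. For the remaining $e$, we find an obstruction inside a finite parabolic subgroup of $\tW$. For Theorem \ref{T:density}, we show that far out along a face of a Weyl chamber both partitions become those of a Levi subgroup. Such passages to a Levi subgroup appear in \cite[Section~7]{Lu3} for two-sided cells, and in \cite{BV} for Schubert varieties and affine Springer fibers.

\smallskip

Section 1 collects the facts that we use about the two partitions. Section 2 contains the reduction to Levi subgroups and proves Theorem \ref{T:density}. Finite cells and Theorem \ref{T:finite} occupy Section 3, and Theorem \ref{T:main} is deduced in Section 4.

\section{Partitions of affine Weyl groups}

\subsection{Preliminaries}

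\begin{Emp} \label{E:alcoves}
{\bf Alcoves.}

\smallskip

(a) Let $\Phi\supseteq\Phi^+\supseteq\Dt$ be the roots, positive roots and simple roots of $G$, and set $r:=|\Dt|$. Let $A_0\subseteq V:=\La\otimes\mathbb{R}$ be the fundamental alcove, and write $\tau_{\mu}$ for the translation by $\mu$. The length $\ell(w)$ counts the root hyperplanes between $A_0$ and $wA_0$.

\smallskip

(b) We call $z$ a {\em factor} of $w$ if $w=azb$ with $\ell(w)=\ell(a)+\ell(z)+\ell(b)$.

\smallskip

(c) Let $\mu(w)$ be the dominant $W$-conjugate of $w(0)$, and set $m_{\al}(w):=\lan\al,\mu(w)\ran$ for $\al\in\Dt$. The fibers of $\mu$ have at most $|W|^2$ elements, and $\ell(w)=\lan 2\rho,\mu(w)\ran+O(1)$.
\end{Emp}

\begin{Emp} \label{E:levi}
{\bf Levi subgroups.} Let $L$ be a standard Levi subgroup, with roots $\Phi_L\supseteq\Phi_L^+\supseteq\Dt_L$.

\smallskip

(a) The derived group of $L$ is simply connected. Its affine Weyl group $\tW_L$ is contained in $\hW_L:=W_L\ltimes\La$. Let $A_L\subseteq V$ be the $\Phi_L$-alcove containing $A_0$. For $x\in\hW_L$, define $x^0\in\tW_L$ by $x^0A_L=xA_L$. We extend the length $\ell_L$, and every other function on $\tW_L$, to $\hW_L$ through $x\mapsto x^0$.

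\smallskip

(b) The lattice $\La_L:=\La^{W_L}$ is central in $\hW_L$ and has finite index in the stabilizer of $A_L$.

\smallskip

(c) The {\em depth} of $x\in\hW_L$ is the minimum of $\lan\al,x(0)\ran$ over $\al\in\Phi^+\sm\Phi_L$; it is infinite if $L=G$. We call $x$ {\em positive} if its depth is positive. The same terms apply to elements of $\La_L$.

\smallskip

(d) Set $W^L:=\{u\in W\,:\,u(\Phi_L^+)\subseteq\Phi^+\}$, so that $u^{-1}A_0\subseteq A_L$ for $u\in W^L$. Let $2\rho^L$ be the sum of the roots in $\Phi^+\sm\Phi_L$.
\end{Emp}

\begin{Lem} \label{L:length}
Let $u,u'$ run over $W^L$, and let $x$ run over the positive elements of $\hW_L$.

\smallskip

(a) The map $(u,x,u')\mapsto w=uxu'^{-1}$ is a bijection onto the set of $w\in\tW$ with $m_{\al}(w)>0$ for all $\al\in\Dt\sm\Dt_L$. The least of these numbers is the depth of $x$.

\smallskip

(b) We have $\ell(uxu'^{-1})=\ell_L(x)+\lan 2\rho^L,x(0)\ran+\ell(u)-\ell(u')$.

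\smallskip

(c) If $\la$ is a sum of two positive elements of $\La_L$, then $x$ is a factor of $u\tau_{\la}xu'^{-1}$, and $uxu'^{-1}$ is a factor of $\tau_{\la}x$.
\end{Lem}

\begin{proof}
(a) The group $W_L$ permutes $\Phi^+\sm\Phi_L$. Hence the $L$-dominant $W_L$-conjugate of $x(0)$ equals $\mu(w)$, which gives the statement on depth. Conversely, if $m_{\al}(w)>0$ outside $\Dt_L$, then the stabilizer of $\mu(w)$ lies in $W_L$. So there is a unique $u\in W^L$ with $w(0)\in uW_L\mu(w)$, and a unique $u'\in W^L$ with $u^{-1}wu'\in\hW_L$.

\smallskip

(b) We count the hyperplanes between $u^{-1}A_0\subseteq A_L$ and $xu'^{-1}A_0\subseteq xA_L$. The roots of $L$ contribute $\ell_L(x)$. Let $\ov{x}\in W_L$ be the linear part of $x$. A root $\al\in\Phi^+\sm\Phi_L$ contributes $\lan\al,x(0)\ran$, increased by one if $u(\al)<0$ and decreased by one if $u'\ov{x}^{-1}(\al)<0$. These two conditions hold for $\ell(u)$ and $\ell(u')$ roots, respectively.

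\smallskip

(c) Write $\la=\la'+\la''$. By part~(b), lengths add in both products
\[
(u\tau_{\la'})\cdot x\cdot(\tau_{\la''}u'^{-1})\quad\text{and}\quad
(\tau_{\la'}u^{-1})\cdot(uxu'^{-1})\cdot(u'\tau_{\la''}). \qedhere
\]
\end{proof}

\subsection{Two-sided cells}
For nilpotent $e\in\check{\g}$, let $\cB_e$ be the Springer fiber and $\eu(\cB_e)$ its Euler characteristic. Let $A(e)$ be the component group of the centralizer of $e$ in the adjoint group $\check{G}$. Let $\rho_e$ be the Springer representation attached to $e$ and the trivial local system, normalized to be trivial for regular $e$. We write $\mathbf{e}(w)$ for the orbit of $e$ when $w\in\bc_e$.

\begin{Emp} \label{E:cells}
{\bf Known results.}

\smallskip

(a) Lusztig's function $a$ equals $\dim\cB_e$ on $\bc_e$, and $\bc_e$ is finite if and only if $e$ is distinguished \cite{Lu3}. If $z$ is a factor of $w$, then $w\leq_{LR}z$. If in addition $a(w)=a(z)$, then $\mathbf{e}(w)=\mathbf{e}(z)$ \cite{Lu2}.

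\smallskip

(b) Let $W_P\subseteq\tW$ be a finite standard parabolic subgroup, which we also view inside $W$. The two-sided cell of $W_P$ with special representation $E$ lies in $\bc_e$, where $\rho_e$ is the truncated induction $j_{W_P}^W(E)$ \cite[6.5, 6.7]{Lu3}. For the longest element of $W_P$, this representation is generated by the product of the linear parts of the positive roots of $W_P$. If $W_P=W_L$, the corresponding orbit is the Richardson orbit of $\check{L}$.

\smallskip

(c) Let $G$ be simple. For every $e$, one can choose $W_P$ and $E$ in part~(b) so that the finite group attached in \cite[Chapter~4]{Lu1} to the family of $E$ has order $|A(e)|$ \cite[Theorem~1.5]{Lu4}.

\smallskip

(d) Let $G$ have type $D$ or $E$. Suppose that $w$ has no factor $ss's$ with $s,s'$ adjacent simple reflections. Then $a(w)$ is the largest $j$ such that some product of $j$ distinct commuting simple reflections is a factor of $w$ \cite{Sh}.
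\end{Emp}

\begin{Emp} \label{E:asym}
{\bf The asymptotic algebra.} Let $\La'\supseteq\La$ be the coweight lattice, let $\check{G}'$ be the simply connected cover of $\check{G}$, and let $\check{L}'\subseteq\check{G}'$ be the preimage of $\check{L}$. Section \ref{E:levi} and Lemma \ref{L:length}(b) apply equally to $\hW'_L:=W_L\ltimes\La'$. The two-sided cells of $\hW'_L$ are the fibers of $\mathbf{e}_L$ \cite{Lu3}.

\smallskip

(a) Let $\cH_L$ be the Hecke algebra of $\hW'_L$ over $\CC[v^{\pm1}]$. Its standard basis $T^L_x$ is normalized by $(T^L_s-v)(T^L_s+v^{-1})=0$. The Bernstein elements $\theta_{\mu}$, equal to $T^L_{\tau_{\mu}}$ for $L$-dominant $\mu\in\La'$, identify the center of $\cH_L$ with the ring of class functions on $\check{L}'$ with coefficients in $\CC[v^{\pm1}]$.

\smallskip

(b) Let $\cJ_L=\bigoplus_{\bc}\cJ_{\bc}$ be the asymptotic algebra over $\CC$. Here $\bc$ runs over the two-sided cells of $\hW'_L$, and $\cJ_{\bc}$ is an algebra with unit $1_{\bc}$ and basis $\{t_x\}_{x\in\bc}$. Lusztig's homomorphism $\phi=\sum_{\bc}\phi_{\bc}:\cH_L\to\cJ_L[v^{\pm1}]$ from \cite{Lu2} satisfies
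\begin{equation} \label{Eq:lead}
\phi(T^L_x)\in v^{a(x)}t_x+\sum_y v^{a(y)-1}\CC[v^{-1}]\,t_y.
\end{equation}
Indeed, $\phi$ sends the Kazhdan--Lusztig element $C_x$ to $\sum h_{x,d,y}t_y$, summed over all $y$ and all distinguished involutions $d$ with $a(d)=a(y)$. The structure constant $h_{x,d,y}$ has degree at most $a(y)$, and its coefficient of $v^{a(y)}$ is the coefficient of $t_y$ in $t_xt_d$. Now use $\sum_d t_d=1$ and $T^L_x\in C_x+\sum_y v^{-1}\CC[v^{-1}]C_y$.

\smallskip

(c) Let $\bc$ correspond to $e$, and complete $e$ to an $\mathfrak{sl}_2$-triple $(e,h,f)$ in the Lie algebra of $\check{L}$. By \cite[Theorems~4.2 and 4.8]{Lu3}, the simple $\cJ_{\bc}$-modules are indexed by conjugacy classes of pairs $(s,\varrho)$. Here $s\in\check{L}'$ is semisimple and centralizes the triple, while $\varrho$ is an irreducible representation of the component group of the centralizer of $(e,s)$ that occurs in $H_*((\cB^L_e)^{s,h})$. The dimension of the module is the multiplicity of $\varrho$. A central element $z\in\cH_L$ acts on it, through $\phi$, by the scalar $z(sv^h)$.

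\smallskip

(d) An element of $\cJ_L$ that annihilates all simple modules is zero. Indeed, the Jacobson radical of a complex algebra of countable dimension is a nil ideal. On the other hand, $\cJ_L$ has an antilinear anti-involution $t_x\mapsto t_{x^{-1}}$ and a trace for which the basis $\{t_x\}$ is orthonormal. So $\xi^*\xi$ is nilpotent only for $\xi=0$.
\end{Emp}

\subsection{$S$-cells}
Let $\chi:\g\to\fc$ be the Chevalley map. Open, closed and locally closed subsets of $\g(\cO)$ and $\fc(\cO)$ are understood to be defined modulo a power of $t$. For an alcove $B$, let $\n_B$ be the Lie algebra of the pro-unipotent radical of its Iwahori subgroup. It involves those affine roots that are positive on $B$. Thus $\n=\n_{A_0}$ and $\n(w)=\n_{A_0}\cap\n_{wA_0}$.

\begin{Emp} \label{E:strata}
{\bf Root valuation strata.}

\smallskip

(a) The regular semisimple part of $\fc(\cO)$ is a disjoint union of irreducible locally closed strata \cite{GKM}. The type and the valuation of the discriminant are constant on each stratum, and each valuation occurs for finitely many strata.

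\smallskip

(b) Among the topologically nilpotent strata of type $C$ there is a unique {\em minimal} one $\fc_C$, with the smallest root valuations. Let $\dt_C$ be its codimension in the topologically nilpotent part of $\fc(\cO)$. The formulas of \cite{GKM} and \cite{Be} give $\dim\Fl_{\gm}=\dt_C$ whenever $\chi(\gm)\in\fc_C$.

\smallskip

(c) By the main results of \cite{FKV}, for $w\in S_C$ the map $\chi$ sends a dense open subset of $\n(w)$ onto a dense subset of $\fc_C$. Moreover, $S_C$ is non-empty, and it is finite if and only if $C$ is elliptic. In particular, $\dt(w)=\dt_{\pi(w)}$.
\end{Emp}

\begin{Emp} \label{E:conormal}
{\bf Conormal varieties.} For $y\in\tW$, set
\[
Z_y:=\{(\gm,gI)\in\n\times IyI/I\,:\,\gm\in\Ad(g)\n\},
\]
and let $Y_y\subseteq\n$ be the closure of its projection $\Ad(I)\n(y)$. When dealing with finitely many $y$, we divide $\n$ by $t^N\g(\cO)$ for a large $N$ and keep the same notation. Then $Z_y$ is a vector bundle over $IyI/I$, and $\dim Z_y=\dim\n$.
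\end{Emp}

\begin{Lem} \label{L:delta}
(a) The codimension of $Y_w$ in $\n$ is $\dt(w)$.

\smallskip

(b) If $\chi(\n(w))\subseteq\chi(\n(z))$, then $\pi(w)=\pi(z)$ or $\dt(w)>\dt(z)$. The hypothesis holds when $z$ is a factor of $w$.

\smallskip

(c) Let $w\in W_P$, let $G_P$ be the reductive quotient of the corresponding parahoric subgroup, and let $O_w$ be the orbit of a general element of the image of $\n(w)$ in the Lie algebra of $G_P$. Then $\dt(w)$ is the dimension of the Springer fiber of $G_P$ over a point of $O_w$. In particular, $\dt(w)=\ell(w)=a(w)$ if $w$ is the longest element of $W_P$.
\end{Lem}

\begin{proof}
(a) For each $y$, the fiber of $Z_y\to\n$ over a general point of $Y_w$ has dimension at most $\dim\n-\dim Y_w$. Equality holds for $y=w$. Since $\Fl_{\gm}$ is the union of the fibers of the countably many $Z_y$, its dimension is $\dim\n-\dim Y_w$ for very general $\gm\in Y_w$. Such $\gm$ satisfy $\chi(\gm)\in\fc_{\pi(w)}$.

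\smallskip

(b) By Section \ref{E:strata}(c), the stratum $\fc_{\pi(w)}$ lies in the closure of $\fc_{\pi(z)}$. If the two differ, then the first one has larger codimension. If $w=azb$ with lengths adding, then a minimal gallery from $A_0$ to $wA_0$ passes through $aA_0$ and $azA_0$. Hence $\n(w)\subseteq\Ad(a)\n(z)$.

\smallskip

(c) The variety $Y_w$ is the preimage of the closure of an orbital variety of $O_w$, which has dimension $\frac12\dim O_w$. Now apply part~(a).
\end{proof}

\section{Reduction to Levi subgroups}

\subsection{$S$-cells along a face}
Fix a standard Levi subgroup $L\neq G$ and a positive element $\la_0\in\La_L$.

\begin{Prop} \label{P:Slevi}
Let $x\in\hW_L$ and $u,u'\in W^L$. If $\la\in\La_L$ has sufficiently large depth, then $\pi(u\tau_{\la}xu'^{-1})$ contains $\pi_L(x)$.
\end{Prop}

\begin{proof}
Let $\mathfrak{z}$ be the center of the Lie algebra of $L$, and set $\mathfrak{m}:=\n_L(x^0)\oplus t\mathfrak{z}(\cO)\subseteq\g(\cO)$. By Section \ref{E:strata}(a), a dense open subset $U\subseteq\mathfrak{m}$ maps to a single stratum of $\fc(\cO)$. The type of this stratum contains $\pi_L(x)$. For some $N$, the set $U+t^N\g(\cO)$ maps to the same stratum.

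For every $n$, the lattice $\n(u\tau_{\la}xu'^{-1})$ is $G(K)$-conjugate to $\n_B\cap\n_{B'}$, where
\[
B:=u^{-1}A_0-n\la_0\subseteq A_L,\qquad B':=xu'^{-1}A_0+\la-n\la_0\subseteq x^0A_L.
\]
Choose $n$ so that every $\al\in\Phi^+\sm\Phi_L$ is less than $-N$ on $B$. If $\la$ is deep enough, then every such $\al$ exceeds $N$ on $B'$. In that case $\n_B\cap\n_{B'}=\mathfrak{m}\oplus\mathfrak{m}'$ with $\mathfrak{m}'\subseteq t^N\g(\cO)$. The dense open subset $U+\mathfrak{m}'$ has the required type.
\end{proof}

\subsection{Two-sided cells along a face}
A comparison of this kind is the subject of \cite[Section~7]{Lu3}. We prove the form that we need by separating cells with central elements.

\begin{Emp} \label{E:deg}
{\bf Degrees.}

\smallskip

(a) On $\cH_L$ and on $\cJ_L[v^{\pm1}]$, set
\[
\deg\Big(\sum f_xT^L_x\Big):=\max_x\deg f_x,\qquad
\deg\Big(\sum f_xt_x\Big):=\max_x(\deg f_x-a(x)).
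\]
By \eqref{Eq:lead}, the map $\phi$ preserves degrees, and $x\in\bc$ if and only if $\deg\phi_{\bc}(T^L_x)=0$. Removing leading terms repeatedly, we can approximate any element of $\cJ_L[v^{\pm1}]$ by an element of $\phi(\cH_L)$, with an error of arbitrarily negative degree.

\smallskip

(b) Bernstein's presentation embeds $\cH_L$ into $\cH_G$, preserving the $\theta_{\mu}$ and the $T_w$ with $w\in W_L$. For $y\in\hW'_L$ and large $n$, we have
\begin{equation} \label{Eq:emb}
\theta_{n\la_0}T^L_y=T^G_{\tau_{n\la_0}y}.
\end{equation}
Indeed, by Lemma \ref{L:length}(b), the element $\theta_{n\la_0}^{-1}T^G_{\tau_{n\la_0}y}$ is independent of large $n$, and it is multiplicative in $y$ when lengths add. So it defines a homomorphism on the braid group of $\hW'_L$. This homomorphism agrees with the embedding on $W_L$ and on $L$-dominant translations, which generate the braid group.

\smallskip

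(c) By \eqref{Eq:emb}, for $\xi\in\cH_L$ and large $n$, the degree of $\theta_{n\la_0}\xi$ in $\cH_G$ equals the degree of $\xi$ in $\cH_L$.
\end{Emp}

\begin{Lem} \label{L:sep}
Let $(e,h,f)$ and $(e',h',f')$ be non-conjugate $\mathfrak{sl}_2$-triples in $\check{\g}$. There is a central element $z\in\cH_G$ such that
\[
z(sv^h)\in v^{-1}\CC[v^{-1}]\quad\text{and}\quad z(s'v^{h'})\in 1+v^{-1}\CC[v^{-1}]
\]
for all semisimple $s,s'\in\check{G}'$ centralizing the first and the second triple, respectively.
\end{Lem}

\begin{proof}
We may conjugate each of the pairs $(s,h)$ and $(s',h')$ into the maximal torus and its Lie algebra. By the theorem of Dynkin and Kostant, $h\notin Wh'$. Let $(\cdot,\cdot)$ be the Killing form. Exchanging the triples replaces $z$ by $1-z$, so we may assume that $(h,h)\leq(h',h')$. Set
\[
\mu:=\sum_{\al\in\Phi}\lan\check{\al},h'\ran\check{\al}\in\La,\qquad
z:=v^{-(h',h')}\sum_{\nu\in W\mu}\theta_{\nu}.
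\]
For all $w\in W$ we have $\lan w\mu,h\ran=(wh',h)<(h',h')$, which gives the first inclusion. Likewise $\lan w\mu,h'\ran<(h',h')$ unless $w\mu=\mu$. So $z(s'v^{h'})\in\mu(s')+v^{-1}\CC[v^{-1}]$.

Let $\check{\g}_i$ be the eigenspaces of $h'$. Then $\mu(s')=\prod_i\det(s',\check{\g}_i)^i$. This product equals $1$, because $(\operatorname{ad}e')^i:\check{\g}_{-i}\to\check{\g}_i$ is an isomorphism commuting with $s'$ for each $i>0$.
\end{proof}

\begin{Prop} \label{P:KLlevi}
Let $x\in\hW_L$ and $u,u'\in W^L$. If $\la\in\La_L$ has sufficiently large depth, then $\mathbf{e}(u\tau_{\la}xu'^{-1})$ contains $\mathbf{e}_L(x)$.
\end{Prop}

\begin{proof}
Set $x_n:=\tau_{n\la_0}x$, and let $\bc$ be the two-sided cell of $x$ in $\hW'_L$. Let $\bc'$ be a two-sided cell of $\hW'_G$ whose orbit does not contain $\mathbf{e}_L(x)$. We first show that $x_n\notin\bc'$ for large $n$.

By Lemma \ref{L:sep} and Section \ref{E:asym}(c),(d), there is an element $z\in\cH_L$, central in $\cH_G$, such that
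\[
\phi_{\bc}(z)\in v^{-1}\cJ_{\bc}[v^{-1}]\quad\text{and}\quad
\phi_{\bc'}(z)\in 1_{\bc'}+v^{-1}\cJ_{\bc'}[v^{-1}].
\]
Choose $M\geq0$ such that the image of $z$ in $\cJ_L[v^{\pm1}]$ lies in $v^M\cJ_L[v^{-1}]$. By Section \ref{E:deg}(a), there is $\xi\in\cH_L$ with $\deg(\phi(\xi)-v^{a(x)}t_x)<-M$. Then both $\xi-T^L_x$ and $\xi z$ have negative degree in $\cH_L$.

Hence, for large $n$, both $\theta_{n\la_0}\xi-T^G_{x_n}$ and $\theta_{n\la_0}\xi z$ have negative degree in $\cH_G$. Multiplication by $\phi_{\bc'}(z)$ preserves degrees in $\cJ_{\bc'}[v^{\pm1}]$. Therefore $\phi_{\bc'}(\theta_{n\la_0}\xi)$ has negative degree, and so does $\phi_{\bc'}(T^G_{x_n})$. Thus $x_n\notin\bc'$.

\smallskip

There are finitely many cells. So there is $n_1$ such that, for all $n\geq n_1$, the element $x_n$ is positive and $\mathbf{e}(x_n)$ contains $\mathbf{e}_L(x)$. Let $w:=u\tau_{\la}xu'^{-1}$ with $\la$ deep. By Lemma \ref{L:length}(c), the element $x_{n_1}$ is a factor of $w$, and $w$ is a factor of $x_n$ for large $n$. Hence $x_n\leq_{LR}w\leq_{LR}x_{n_1}$, and the three elements lie in one cell.
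\end{proof}

\begin{Cor} \label{C:levi}
For every $m$ there is $N(m)>m$ with the following property. Let $L$ be any standard Levi subgroup, and let $w\in\tW$ satisfy $m_{\al}(w)\leq m$ for $\al\in\Dt_L$ and $m_{\al}(w)\geq N(m)$ for $\al\in\Dt\sm\Dt_L$. Write $w=uxu'^{-1}$ as in Lemma \ref{L:length}(a). Then $\mathbf{e}(w)\supseteq\mathbf{e}_L(x)$ and $\pi(w)\supseteq\pi_L(x)$.
\end{Cor}

\begin{proof}
The first condition bounds $\ell_L(x)$, so $x$ lies in one of finitely many $\La_L$-cosets. Apply Propositions \ref{P:Slevi} and \ref{P:KLlevi} to representatives of these cosets.
\end{proof}

\subsection{Proof of Theorem \ref{T:density}}
Fix a set $\mathcal{X}$ of pairs, each consisting of a nilpotent orbit in $\check{\g}$ and a conjugacy class in $W$. Let $X_L$ be the set of $x\in\tW_L$ such that the $\check{G}$-orbit containing $\mathbf{e}_L(x)$ and the $W$-class containing $\pi_L(x)$ form a pair in $\mathcal{X}$.

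\begin{Lem} \label{L:count}
Assume that $X_L$ is empty when $|\Dt_L|<r-d$, and finite when $|\Dt_L|=r-d$. Then
\[
|X_G|_n=n^d\sum_{|\Dt_L|=r-d}\kappa_L|X_L|+O(n^{d-1}),
\]
where the constants $\kappa_L>0$ do not depend on $\mathcal{X}$.
\end{Lem}

\begin{proof}
We may assume that $d>0$. For $|\Dt_L|=r-d$, let $\Sigma_L$ be the set of all $uxu'^{-1}$ as in Lemma \ref{L:length}(a) with $x^0\in X_L$. The condition $x^0\in X_L$ defines a union of $\La_L$-cosets, whose number is a fixed multiple of $|X_L|$. By Lemma \ref{L:length}(b), for given $u$, $u'$ and a given coset, we are counting the positive $\la\in\La_L$ with $\lan2\rho^L,\la\ran\leq n$, up to bounded shifts of the inequalities. Hence $|\Sigma_L|_n=\kappa_L|X_L|n^d+O(n^{d-1})$.

Choose $m_0$ bounding $m_{\al}(w)$ for all these $L$, all $w\in\Sigma_L$ and all $\al\in\Dt_L$. Set $m_{i+1}:=N(m_i)$ and
\[
\Dt(w):=\{\al\in\Dt\,:\,m_{\al}(w)<m_{r+1}\}.
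\]
By Section \ref{E:alcoves}(c), only $O(n^{d-1})$ elements of length at most $n$ have $|\Dt(w)|>r-d$. It remains to check that, among the elements with $|\Dt(w)|\leq r-d$, the set $X_G$ is the disjoint union of the $\Sigma_L$.

If such a $w$ lies in $\Sigma_L$, then $\Dt_L=\Dt(w)$. So $L$ is unique, and $w\in X_G$ by Corollary \ref{C:levi}. Conversely, let $w\in X_G$. One of the $r+1$ open intervals $(m_i,m_{i+1})$, $0\leq i\leq r$, contains none of the $r$ numbers $m_{\al}(w)$. Define $L$ by $\Dt_L:=\{\al:m_{\al}(w)\leq m_i\}\subseteq\Dt(w)$. Corollary \ref{C:levi} gives $w=uxu'^{-1}$ with $x^0\in X_L$. As $X_L$ is non-empty, we get $|\Dt_L|=r-d$ and $w\in\Sigma_L$.
\end{proof}

\begin{Emp} \label{E:transport}
{\bf Conjugate Levi subgroups.} An element of $W$ that carries $\Dt_{L'}$ to $\Dt_L$ induces an isomorphism of the derived groups, respecting their maximal tori and Borel subgroups. The resulting isomorphism $\tW_{L'}\simeq\tW_L$ is compatible with $\mathbf{e}$, $\pi$ and $\dt$.
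\end{Emp}

\begin{proof}[Proof of Theorem \ref{T:density}]
(a) Consider the pairs $(L',O')$, where $L'$ is standard and $O'\subseteq\Ad(\check{G})e$ is a nilpotent orbit of the dual group of $L'$. By the Bala--Carter theorem \cite[Chapter~8]{CM}, we have $|\Dt_{L'}|\geq r-d$. In the case of equality, an element of $W$ carries $\Dt_{L'}$ to $\Dt_L$ and $O'$ to $\Ad(\check{L})e$.

So Lemma \ref{L:count} applies both to $\bc_e$ and to $\bc_e\cap S_C$. By Section \ref{E:transport}, each pair with $|\Dt_{L'}|=r-d$ contributes $\kappa_{L'}|\bc^L_e|$ to the first leading coefficient. It contributes $\kappa_{L'}|\{x\in\bc_e^L:\pi_L(x)\subseteq C\}|$ to the second one. Both assertions follow.

\smallskip

(b) Elements of $C$ have fixed spaces of dimension $d$. Thus a class $C'$ of $W_{L'}$ can lie in $C$ only if $|\Dt_{L'}|\geq r-d$. In the case of equality, its elements have fixed space $V^{W_{L'}}$. An element of $W$ conjugating a member of $C'$ into $C_L$ then carries $\Phi_{L'}$ to $\Phi_L$. After multiplication by an element of $W_L$, it carries $\Dt_{L'}$ to $\Dt_L$. Since $S^L_{C_L}$ is finite and non-empty, we conclude as in part~(a).
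\end{proof}

\section{Finite cells}

Both partitions respect products of groups, and $\dt$ is additive. So we assume in this section that $G$ is simple.

\subsection{A lower bound for the size of an $S$-cell}
Let $G$ be simply laced. Let $x$ be a product of $k$ distinct commuting simple reflections, with roots $\al_1,\ldots,\al_k$. Denote by $D(x)$ the span of the $\tW$-orbit of the polynomial function $\al_1\cdots\al_k$ on $V$. For $k=2$, this space is studied in \cite{GX}, and it is used in \cite{Lu7} to count components of affine Springer fibers. The operators in the next proof are affine versions of the polynomials of Joseph \cite{Jo}.

\begin{Prop} \label{P:bound}
We have $|S_{\pi(x)}|\geq(\dim D(x))^2$.
\end{Prop}

\begin{proof}
Let $\widehat{T}$ be the maximal torus, of rank $r+2$, of the affine Kac--Moody group of $G$, and set $R:=\Sym^k(X^*(\widehat{T})\otimes\QQ)$. Characters of $\widehat{T}$ define equivariant line bundles on $\Fl$. So each $f\in R$ defines a polynomial $c(f)$ in their Chern classes, normalized to restrict to $w(f)$ at the fixed point $w$. We use $\widehat{T}$-equivariant Chow groups $A_*$ with rational coefficients \cite{EG}. We truncate $\n$ as in Section \ref{E:conormal} and set $b:=\dim\n$. Then $A_{b-k}(\n)=R\cdot[\n]$.

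\smallskip

\noindent{\bf Step 1.} For $y\in\tW$, the projection $p:\ov{Z}_y\to\n$ is proper. Define $\beta_y\in\operatorname{End}(R)$ by
\[
p_*\big(c(f)\cap[\ov{Z}_y]\big)=\beta_y(f)\cdot[\n].
\]
This does not depend on the truncation. The left side comes from $A_{b-k}(Y_y)$, which vanishes when $\dim Y_y<b-k$. By Lemma \ref{L:delta}(a), we get $\beta_y=0$ whenever $\dt(y)>k$.

\smallskip

\noindent{\bf Step 2.} Let $(\sigma_1,\ldots,\sigma_m)$ be any word in the simple reflections of $\tW$. Its Bott--Samelson variety $\Gamma$ consists of the sequences $(g_0=I,g_1,\ldots,g_m)$ in $\Fl$ such that $g_{j-1}$ and $g_j$ lie in a common parahoric subgroup of type $\sigma_j$. Let $\fu_j$ be the Lie algebra of the pro-unipotent radical of this parahoric subgroup, and set $\n_j:=\Ad(g_j)\n$. Then $\fu_j$ is a hyperplane in both $\n_{j-1}$ and $\n_j$. Set
\[
X_j:=\{(\gm,g_{\bullet})\in\n\times\Gamma\,:\,\gm\in\fu_1\cap\ldots\cap\fu_j\}.
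\]
On $X_{j-1}$, the element $\gm$ gives an invariant section of the line bundle $\n_{j-1}/\fu_j$, with zero locus $X_j$. Intersecting successively, we obtain a class $\eta\in A_b(X_m)$ whose image in $A_b(\n\times\Gamma)$ is $\prod_j c_1(\n_{j-1}/\fu_j)\cap[\n\times\Gamma]$.

The map $q:X_m\to\n\times\Fl$ given by $(\gm,g_{\bullet})\mapsto(\gm,g_m)$ is proper. Its image lies in a finite union of the $b$-dimensional varieties $Z_y$. Hence $q_*\eta=\sum_y n_y[\ov{Z}_y]$, where $n_y\in\QQ$ and the sum is over those $y$ with $Z_y\subseteq q(X_m)$. By the projection formula,
\[
\sum_y n_y\beta_y(f)=\int_{\Gamma}g_m^*c(f)\cdot\prod_j c_1(\n_{j-1}/\fu_j).
\]

The fixed points of $\Gamma$ are the sequences $w_j=\sigma_1^{\epsilon_1}\cdots\sigma_j^{\epsilon_j}$ with $\epsilon\in\{0,1\}^m$. Let $\zeta_j$ be the simple root of $\sigma_j$. At such a point, $\n_{j-1}/\fu_j$ has weight $w_{j-1}(\zeta_j)$, while the $j$-th tangent weight is $-w_j(\zeta_j)$. Their ratio is $-(-1)^{\epsilon_j}$. Thus the localization formula gives
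\begin{equation} \label{Eq:BS}
\sum_y n_y\beta_y=(\sigma_1-1)\cdots(\sigma_m-1)\quad\text{in }\operatorname{End}(R).
\end{equation}

\noindent{\bf Step 3.} Suppose that $\sigma_{j+1},\ldots,\sigma_{j+k}$ are the reflections $s_{\al_1},\ldots,s_{\al_k}$. Since they commute, we have $\fu_{j+1}\cap\ldots\cap\fu_{j+k}=\Ad(g_j)\n(x)$. So every $y$ occurring in \eqref{Eq:BS} satisfies $\chi(\n(y))\subseteq\chi(\n(x))$. By Lemma \ref{L:delta}(b),(c), either $y\in S_{\pi(x)}$ or $\dt(y)>k$. In the latter case $\beta_y=0$.

Products of elements $\sigma-1$, the empty product included, span $\QQ[\tW]$. Therefore the span of $\{\beta_y\}_{y\in S_{\pi(x)}}$ contains $w\Pi w'$ for all $w,w'\in\tW$, where $\Pi:=\prod_i(s_{\al_i}-1)$.

\smallskip

\noindent{\bf Step 4.} Complete $\al_1,\ldots,\al_k$ to a basis of $X^*(\widehat{T})\otimes\QQ$ by vectors fixed by all $s_{\al_i}$. The operator $\Pi$ kills a monomial unless every $\al_i$ has an odd exponent in it. So on $R$ it is the operator of rank one
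\[
f\mapsto(-1)^k(\partial_{\check{\al}_1}\cdots\partial_{\check{\al}_k}f)\cdot\al_1\cdots\al_k.
\]
Hence the operators $w\Pi w'$ span $D\otimes\check{D}$, where $D\subseteq R$ and $\check{D}\subseteq R^*$ are spanned by the $\tW$-orbits of $\al_1\cdots\al_k$ and $\check{\al}_1\cdots\check{\al}_k$. The non-degenerate invariant form on $X^*(\widehat{T})\otimes\QQ$ identifies $\check{D}$ with $D$. Viewing affine roots as functions on $V$ maps $D$ onto $D(x)$. By Step 3, we get $|S_{\pi(x)}|\geq\dim(D\otimes\check{D})\geq(\dim D(x))^2$.
\end{proof}

\subsection{Semiregular elements}

\begin{Emp} \label{E:list}
{\bf Classification} (see \cite{CM}). Let $e$ be semiregular but not regular, and set $k:=\dim\cB_e$. Then $G$ is simply laced, and we identify $\check{\g}$ with $\g$.

\smallskip

(a) One of the following holds:

\smallskip

\quad (I) $k=1$, and $G$ has type $D$ or $E$;

\quad (II) $k=2$, and $G$ has type $E_7$ or $E_8$;

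\quad (III) $k\geq2$, $G$ has type $D_n$ with $n\geq 2k+2$, and $e$ has Jordan type $(2n-2k-1,2k+1)$.

\smallskip

(b) For $0\leq j\leq k$, choose a product $x_j$ of $j$ distinct commuting simple reflections of $W$. In case (III), take the reflections in $\varepsilon_1-\varepsilon_2,\ldots,\varepsilon_{2j-1}-\varepsilon_{2j}$, in the usual coordinates. Let $e_j$ be a Richardson element for the Levi subgroup whose Weyl group has longest element $x_j$. Then $\dim\cB_{e_j}=j$.

In cases (I) and (II), only one orbit has a Springer fiber of dimension $j$. In case (III), the element $e_j$ has Jordan type $(2n-2j-1,2j+1)$. So each $e_j$ is semiregular, and we may take $e_k=e$.

\smallskip

(c) We have $x_j\in\bc_{e_j}$ by Section \ref{E:cells}(b), and $\dt(x_j)=j$ by Lemma \ref{L:delta}(c). The lattice $\n(x_j)$ is the preimage in $\g(\cO)$ of the nilradical of the corresponding parabolic subalgebra. Hence $\pi(x_j)=\KL(e_j)$.
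\end{Emp}

\begin{Lem} \label{L:size}
In the situation of Section \ref{E:list}, we have

\smallskip

(a) $|\bc_e|=\eu(\cB_e)^2$;

\smallskip

(b) $\dim D(x_k)\geq\eu(\cB_e)$.
\end{Lem}

\begin{proof}
(a) The centralizer of $(e,h,f)$ in $\check{G}'$ is the center, which has order $[\La':\La]$. The variety $\cB_e^h$ has no odd homology \cite{DLP}, so its total Betti number is $\eu(\cB_e)$. By Section \ref{E:asym}(c),(d), the asymptotic algebra of the cell of $e$ in $\hW'_G$ is a product of $[\La':\La]$ matrix algebras of size $\eu(\cB_e)$. Its dimension is $[\La':\La]\cdot|\bc_e|$.

\smallskip

(b) The space $D(x_k)$ is stable under translations by the Zariski dense set $\La$. So it is stable under all translations, and under partial derivatives. Since $W$ acts irreducibly on $V$, it contains all affine functions. This settles case (I), where $\eu(\cB_e)=1+r$.

In case (II), the space $D(x_k)$ also contains a copy of $\rho_e$ in degree two, by Section \ref{E:cells}(b). We have $H^4(\cB_e)=\rho_e$ because $A(e)=1$. Also $\dim H^2(\cB_e)=r$, as for every non-regular nilpotent element in a simply laced simple Lie algebra \cite{LNSS}. Thus $\eu(\cB_e)=1+r+\dim\rho_e\leq\dim D(x_k)$.

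In case (III), we have $2k<n$, so $W$ induces all sign changes of $\varepsilon_1,\ldots,\varepsilon_{2k}$. Hence $D(x_k)$ contains every monomial of $\prod_i(\varepsilon_{2i-1}-\varepsilon_{2i})$, and therefore all square-free monomials of degree at most $k$. It remains to show that
\begin{equation} \label{Eq:euler}
F(n,k)=\sum_{j=0}^k\binom{n}{j}\qquad\text{for } n\geq 2k+1,
\end{equation}
where $F(n,k)$ is the Euler characteristic of the Springer fiber of $\mathfrak{so}_{2n}$ for the Jordan type $(2n-2k-1,2k+1)$.

This is clear for $k=0$. If $n=2k+1$, then the element is regular in the Levi subalgebra $\mathfrak{gl}_n$. Counting the fixed points of the center of $\operatorname{GL}_n$ gives $F(n,k)=2^{n-1}$, as required. Otherwise, both Jordan blocks have size at least three, and we project the Springer fiber to the projective line of lines $l$ in the two-dimensional isotropic kernel. The fiber over $l$ is the Springer fiber for $l^{\perp}/l$. If $l$ is the socle of the long block, then passing to $l^{\perp}/l$ shortens that block by two. Every other $l$ is the socle of a non-degenerate block of size $2k+1$, which is then shortened by two. So $F(n,k)=F(n-1,k)+F(n-1,k-1)$, and \eqref{Eq:euler} follows by induction.
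\end{proof}

\begin{Prop} \label{P:equal}
If $e$ is semiregular, then $\bc_e=S_{\KL(e)}$.
\end{Prop}

\begin{proof}
We argue by induction on $k=\dim\cB_e$. If $k=0$, then $\bc_e=\{1\}$, and $\pi(1)=\KL(e)$ is the Coxeter class \cite{KL}. Every $w\neq1$ has a simple reflection as a factor, so $\dt(w)>0$ by Lemma \ref{L:delta}. Hence $S_{\KL(e)}=\{1\}$.

Now let $k>0$, and set $S:=S_{\KL(e)}=S_{\pi(x_k)}$. Proposition \ref{P:bound} and Lemma \ref{L:size} give $|S|\geq|\bc_e|$. So it suffices to show that each $w\in S$ lies in $\bc_e$.

\smallskip

\noindent{\bf Step 1.} We claim that $w$ has no factor $z=ss's$ with $s,s'$ adjacent. In case (III) we also claim that it has no factor $z=ss'$, where $\{s,s'\}$ is a {\em fork}, that is, a pair of extremal nodes of the affine diagram with a common neighbor.

In cases (I) and (II), we have $\dt(ss's)=3>\dt(w)$, so the claim follows from Lemma \ref{L:delta}(b).

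In case (III), realize $\g$ by skew-symmetric matrices of size $2n$. For $\gm\in\g(\cO)$, the corank of $\gm$ modulo $t$ is even. It is a lower bound for $\val\det\gm$, attained by a general $\gm$ with the given reduction. Since $e$ has corank two, $\val\det$ takes the value $2$ on $\n(x_k)$. By Section \ref{E:strata}(c), the sets $\chi(\n(x_k))$ and $\chi(\n(w))$ have the same closure. Hence $\val\det$ takes a value smaller than $4$ on $\n(w)$, and therefore on $\n(z)$ for each factor $z$ of $w$.

Let $z$ have one of the two excluded forms. The normalizer of $I$ in the adjoint loop group permutes the four extremal nodes transitively and preserves $\det$. So we may assume that $z\in W$. Then $\n(z)$ reduces modulo $t$ to the nilradical of a parabolic subalgebra with a Levi block $\mathfrak{gl}_3$ or $\mathfrak{so}_4$. Elements of this nilradical have corank at least three, hence at least four. So $\val\det\geq4$ on $\n(z)$, which proves the claim.

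\smallskip

\noindent{\bf Step 2.} By Section \ref{E:cells}(d), the element $w$ has a factor $z$ that is a product of $j:=a(w)$ distinct commuting simple reflections. We have $\mathbf{e}(w)=\mathbf{e}(z)$ by Section \ref{E:cells}(a), and $j=\dt(z)\leq\dt(w)=k$ by Lemma \ref{L:delta}.

We claim that $z\in\bc_{e_j}$. In cases (I) and (II), there is only one cell on which $a=j$. In case (III), the element $z$ involves no fork. So the linear parts of its roots have the form $\pm\varepsilon_p\pm\varepsilon_q$, with pairwise disjoint sets $\{p,q\}$. As $2j<n$, their product is $W$-conjugate, up to sign, to the corresponding product for $x_j$. The claim now follows from Section \ref{E:cells}(b).

Thus $w\in\bc_{e_j}$. If $j<k$, the induction hypothesis would give $w\in S_{\pi(x_j)}$ and $\dt(w)=j$, which is false. So $w\in\bc_{e_k}=\bc_e$.
\end{proof}

\subsection{Proof of Theorem \ref{T:finite}}

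\begin{Emp} \label{E:families}
{\bf Families.} Let $\bc_P$ be a two-sided cell of a finite standard parabolic subgroup $W_P$. Let $\mathcal{F}$ be its family, $\mathcal{G}$ the finite group attached to $\mathcal{F}$, and $O$ the corresponding special nilpotent orbit of $G_P$.

\smallskip

(a) The members of $\mathcal{F}$ that the Springer correspondence attaches to $O$ come from local systems factoring through Lusztig's canonical quotient. This quotient is isomorphic to $\mathcal{G}$ (see \cite[13.1]{Lu1} and \cite{Lu5}). So there are at most $|\operatorname{Irr}\mathcal{G}|$ such members.

\smallskip

(b) Three families of irreducible Weyl groups are {\em exceptional}: one in type $E_7$ with $a=11$, and two in type $E_8$ with $a=11$ and $a=26$. If $\mathcal{G}\neq1$ and no factor of $\mathcal{F}$ is exceptional, then $|\mathcal{F}|>|\operatorname{Irr}\mathcal{G}|$.

This is read off from \cite[Chapter~4]{Lu1}. In classical types, a family with group $(\mathbb{Z}/2)^m$ has $\binom{2m+1}{m}$ members. In exceptional types, a non-exceptional family with group $\mathfrak{S}_2$, $\mathfrak{S}_3$, $\mathfrak{S}_4$ or $\mathfrak{S}_5$ has $3$, at least $4$, $11$ or $17$ members, respectively.
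\end{Emp}

\begin{Lem} \label{L:family}
In the situation of Section \ref{E:families}, assume that $\dt=a$ on $\bc_P$. Then the Springer correspondence attaches every member of $\mathcal{F}$ to $O$.
\end{Lem}

\begin{proof}
Let $\mathsf{H}$ be the top Borel--Moore homology of the Steinberg variety of $G_P$. It has a basis of conormal classes $\{\mathsf{z}_y\}_{y\in W_P}$, and the component $\mathsf{z}_y$ dominates the orbit $O_y$ of Lemma \ref{L:delta}(c). We use three standard facts. All actions are twisted so that the unit cell and the regular orbit give the trivial representation.

First, characteristic cycles define an isomorphism of bimodules $\QQ[W_P]\simeq\mathsf{H}$, which sends the Kazhdan--Lusztig element $C_w$ to $\mathsf{z}_w+\sum_{y<w}m_{y,w}\mathsf{z}_y$ \cite{KT}. Second, the image of the support of this cycle in the nilpotent cone is the closure of the special orbit attached to the cell of $w$ \cite{BaV,BB}. It equals $\ov{O}$ for $w\in\bc_P$, and lies in $\ov{O}\sm O$ for $w$ in a strictly lower cell. Third, the classes $\mathsf{z}_y$ with $O_y=O$ form a basis of the subquotient of $\mathsf{H}$ defined by $\ov{O}$ and $\ov{O}\sm O$. This subquotient is $\bigoplus E\boxtimes E$, summed over the representations $E$ attached to $O$ \cite[Section~3.5]{CG}.

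We obtain a homomorphism from the cell bimodule $\bigoplus_{E\in\mathcal{F}}E\boxtimes E$ to this subquotient. For $w\in\bc_P$, we have $O_w\subseteq\ov{O}$. The two orbits have the same dimension, by the hypothesis and Lemma \ref{L:delta}(c). So $O_w=O$, and the homomorphism is injective by triangularity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:finite}]
The implication (iii)$\Rightarrow$(i) and the last assertion are Proposition \ref{P:equal}. The implication (i)$\Rightarrow$(ii) holds because $\dt(w)=\dt_{\pi(w)}$.

Assume (ii). A distinguished element is Richardson, so $\bc_e$ contains the longest element of some $W_L$. By Lemma \ref{L:delta}(c), we get $\dt=a$ on all of $\bc_e$.

Suppose that $e$ is not semiregular. As $e$ is distinguished, this means that $A(e)\neq1$. By Section \ref{E:cells}(c), there is a cell $\bc_P\subseteq\bc_e$ with $\mathcal{G}\neq1$. If its family had an exceptional factor, then $G$ would have type $E_7$ or $E_8$, and $W_P$ would have type $E_7$, $E_7\times A_1$ or $E_8$. This would force $\dim\cB_e\in\{11,12,26\}$. However, distinguished elements in types $E_7$ and $E_8$ have $\dim\cB_e\leq10$ or $\dim\cB_e=16$ \cite[Section~8.4]{CM}.

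By Section \ref{E:families}, some member of $\mathcal{F}$ is therefore not attached to $O$. This contradicts Lemma \ref{L:family}.
\end{proof}

\section{Proof of Theorem \ref{T:main}}

\subsection{The proof}
Let $G$ be semisimple again. Let $e$ be distinguished in $\check{L}$, and set $d:=r-|\Dt_L|$.

\begin{proof}[Proof of Theorem \ref{T:main}]
Assume that $e$ is semiregular in $\check{L}$, and set $C_L:=\KL_L(e)$. Theorem \ref{T:finite} gives $\bc^L_e=S^L_{C_L}$. This set is finite, so $C_L$ is elliptic in $W_L$. For the class $C\supseteq C_L$ of $W$, both limits in Theorem \ref{T:density} equal $1$. Hence $\bc_e$ and $S_C$ are asymptotically equal. No other class has this property, since $S$-cells are disjoint.

Conversely, assume that $\bc_e$ is asymptotically equal to $S_C$. The two sets have the same order of growth. By Theorem \ref{T:density}, elements of $C$ then have fixed spaces of dimension $d$, and $\pi_L(x)\subseteq C$ for every $x\in\bc^L_e$. As in the proof of Theorem \ref{T:density}(b), any two of the classes $\pi_L(x)$ are conjugate under an element of $W$ preserving $\Dt_L$. By Section \ref{E:transport}, the function $\dt_L$ is constant on $\bc^L_e$. Theorem \ref{T:finite}, applied to the derived group of $L$, shows that $e$ is semiregular in $\check{L}$.
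\end{proof}

\begin{Cor}
Let $G$ be simple. Every two-sided cell of $\tW$ is asymptotically equal to an $S$-cell if and only if $G$ has type $A_n$, $C_2$, $C_3$, or $D_n$ with $n\leq7$.
\end{Cor}

\begin{proof}
By Theorem \ref{T:main}, we need to know when some Levi subalgebra of $\check{\g}$ has a distinguished element that is not semiregular. Type $A$ has none, and each exceptional Lie algebra has one \cite{CM}. In the remaining series, the smallest examples are the Jordan types $(4,2)$ in $\mathfrak{sp}_6$, $(5,3,1)$ in $\mathfrak{so}_9$, and $(7,5,3,1)$ in $\mathfrak{so}_{16}$.
\end{proof}

\end{document}
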